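\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{titlesec}
\usepackage{hyperref}

\titleformat{\subsubsection}[runin]{\normalfont}{\thesubsubsection}{0pt}{}[.]
\newcommand{\block}{\subsubsection{}}

\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{definition}{Definition}

\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Qp}{\mathbb{Q}_+^*}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sub}{\mathsf{Sub}}
\newcommand{\bil}{\mathsf{Bil}}
\newcommand{\wt}{\widetilde}
\begin{document}

\title{Separation, finiteness and time evolution\\ for atomic toposes: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
S.~Henry proved that an atomic topos is presented by a locally finite hypergroupoid exactly when it is locally decidable and locally separated, and that the time evolution of the hypergroupoid algebra then comes from a canonical principal $\Qp$-bundle. We give a short constructive proof of this theorem. Its main step is the properness of a diagonal morphism, which we check on the definition by taking finite suprema along fibres. No points, localic groups, Tychonoff theorem or descent are needed. We also give a direct proof of the other principal result of the same article, which describes the bilinear maps between the sup-lattices of a topos in terms of a quantale.
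\end{abstract}

\tableofcontents

\section{Introduction}

The double cosets of a subgroup span an algebra as soon as each of them is a finite union of cosets. The failure of symmetry between left and right cosets then defines a time evolution on this algebra. In \cite{H13}, S.~Henry extends these facts to an atomic topos $\T$ with a decidable bound $B$, the double cosets being replaced by the atoms of $B\times B$. The theorem which concludes that article (\cite[4.7]{H13}) gives their geometric meaning. The finiteness condition says that $\T_{/B}$ is separated in the sense of I.~Moerdijk and J.~Vermeulen \cite{MV}. A bound satisfying it exists if and only if $\T$ is locally decidable and locally separated, and the time evolution is then an invariant of $\T$. This is the theorem we reprove. As in \cite{H13}, all the arguments are constructive, and $\T$ need not be connected or have points.

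\medskip

The difficult implication goes from finiteness to separation. In \cite[4.7.2]{H13} it is obtained by changing the base so that the topos acquires a point, representing the topos by a localic group, proving this group compact with the localic Tychonoff theorem, and descending properness along an open surjection. The shortest proof we know of is a later one by Henry (\cite[section 5]{H14}, \cite[section 3]{H15}), valid for any topos generated by finite decidable objects. It still changes the base, presents the locale of isomorphisms between two points as a closed sublocale of a product of finite sets, and applies Tychonoff's theorem internally. For connected toposes in classical mathematics, see also the Galois theoretic treatment of C.~Berger and V.~Iwaniack \cite{BI}.

Our proof has the generality of \cite[section 3]{H15} and uses only the definition of a proper map. An ideal is closed under finite suprema, so its local sections can be pushed forward along maps with finite fibres. This replaces an internal cover of the diagonal by an ordinary cover of a product of two finite objects, to which the argument of the tube lemma applies.

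\medskip

Section \ref{secbil} is independent of the rest. It treats the theorem on bilinear maps of \cite[3.6]{H13}. The original proof relies on the equivalence between internal sup-lattices and quantale modules, which goes back to A.~Pitts \cite{Pitts}, and on a decomposition of relations into partial maps. It deals with free modules first and then extends the result one variable at a time. We construct the inverse correspondence in one step, by applying the axioms to two explicit relations.

\medskip

Section \ref{secat} contains the main theorem. It is stated in \ref{statement}, the separation criterion is proved in \ref{separation}, and the assertions about bounds follow in \ref{bounds}. In \ref{time} the multiplicativity of the time evolution and its description by a bundle are both read off from one cocycle identity.

\section{Notations and preliminaries}

Toposes are Grothendieck toposes, and formulas involving elements of an object are to be read in the internal logic. We use the following general facts, for which our reference is \cite{El} (D5.4 for finiteness, C3.5 for atoms).

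\begin{itemize}
\item $\sub(X)$ is the frame of subobjects of $X$. An object $X$ is \emph{inhabited} if $X\to 1$ is an epimorphism, \emph{decidable} if its diagonal is complemented, and a \emph{bound} if its subobjects generate the topos. A bound is inhabited.

\item \emph{Finite} means Kuratowski finite. Both finiteness and decidability are preserved by binary products and by inverse image functors. A finite decidable set has a cardinal in $\mathbb{N}$. A morphism $Y\to X$ is \emph{finite} if its fibres are, that is, if it is a finite object of the slice over $X$. One has:
\begin{itemize}
\item[(F1)] Finite subsets of decidable sets are complemented, and complemented subsets of finite sets are finite.
\item[(F2)] If a composite $Z\xrightarrow{q}Y\xrightarrow{p}X$ is finite and $Y$ is decidable, then $q$ is finite. Indeed $q^{-1}(y)$ is complemented in $(pq)^{-1}(p(y))$.
\end{itemize}

\item An object $a$ is an \emph{atom} if $\sub(a)$ is the frame of truth values. This implies:
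\begin{itemize}
\item[(A1)] If $a=\bigcup_i U_i$, then $a=U_i$ for some $i$. In particular a map from $a$ to a constant sheaf is constant.
\item[(A2)] The image of an atom is an atom, and any map between atoms is an epimorphism.
\end{itemize}
A topos $\T$ is \emph{atomic} if every object is the coproduct of the atoms it contains. The atoms of $\T_{/X}$ are the maps from atoms of $\T$ to $X$.

\item Let $\pi_1,\pi_2:\E\times\E\to\E$ be the projections of the product of a topos with itself, and $\Delta:\E\to\E\times\E$ the diagonal. We put $X\boxtimes Y=\pi_1^*X\times\pi_2^*Y$. This operation preserves subobjects, unions and images in each variable, and $\Delta^*(X\boxtimes Y)=X\times Y$. One has:
\begin{itemize}
\item[(P1)] When $a$ and $b$ run through a generating family of $\E$, the objects $a\boxtimes b$ generate $\E\times\E$. This is the construction of the product from the product of two sites (\cite[B3.2, B3.3]{El}).
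\item[(P2)] If $a$ is an atom, $V\mapsto a\boxtimes V$ is a bijection from $\sub(Y)$ to $\sub(a\boxtimes Y)$. This holds because $\E_{/a}$ is hyperconnected, hence so is its pullback $\E_{/a}\times\E\to\E$ (\cite{J81}).
\end{itemize}

\item A frame is \emph{compact} if every ideal with supremum $\top$ contains $\top$. A topos $\E$ is \emph{separated} if $\Delta$ is proper, which means that the frame $\Delta_*\Omega$ is compact internally in $\E\times\E$. Following \cite{H14}, we call an object $X$ of $\T$ \emph{separating} if $\T_{/X}$ is separated. The topos $\T$ is \emph{locally separated} if it has an inhabited separating object.
\end{itemize}

We call a topos \emph{locally decidable} if it has a decidable bound. This is implied by the condition that every object be a quotient of a decidable one, and it implies that the decidable objects generate. The three conditions agree if every set is a quotient of a decidable set, hence in classical mathematics (see \cite[2.2]{H15}). The term is not defined in \cite{H13}. The argument there uses the first condition as a hypothesis, and yields a decidable bound in the converse direction, so our convention covers both implications.

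\section{Bilinear maps and quantale modules}
\label{secbil}

\subsection{Statement}

\block Let $\T$ be any topos, $B$ a bound and $Q=\sub(B\times B)$ the quantale of relations on $B$. We write $q^*$ for the opposite of $q\in Q$. If $M$ is a sup-lattice of $\T$, then $\wt M=\hom(B,M)$ has pointwise suprema and is a right $Q$-module for
\[ (mq)(b)=\bigvee_{(b',b)\in q}m(b'). \]
Thus $mq\leqslant m'$ means that $m(b')\leqslant m'(b)$ whenever $(b',b)\in q$. For sup-lattices $M,N,P$ of $\T$, let $\bil_\T(M\times N,P)$ be the set of maps which internally preserve suprema in each variable.

\begin{definition}[{\cite[3.6.1]{H13}}]
$\bil_Q(\wt M\times\wt N,\wt P)$ is the set of maps $h:\wt M\times \wt N\to\wt P$ which preserve suprema in each variable and satisfy, for all $m$, $n$ and $q$:
\begin{itemize}
\item[\rm(B1)] $h(mq,n)\leqslant h(m,nq^*)q$,
\item[\rm(B2)] $h(m,nq)\leqslant h(mq^*,n)q$,
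\item[\rm(B3)] $h(m,n)q\leqslant h(mq,nq)$.
\end{itemize}
\end{definition}

\block\label{thbil} To a map $f:M\times N\to P$ we attach $\tilde f(m,n)=f\circ(m,n)$.

\begin{theorem}[Henry]
The map $f\mapsto\tilde f$ is an isomorphism of sup-lattices
\[ \bil_\T(M\times N,P)\simeq\bil_Q(\wt M\times\wt N,\wt P), \]
natural in $M$, $N$ and $P$.
\end{theorem}

\subsection{Construction of the inverse}

\block\label{cover} The next lemma and the first paragraph of \ref{pfbil} are as in \cite{H13}. What is new is the proof of surjectivity.

\begin{lemma}
Every sup-lattice $L$ of $\T$ is covered by the maps $B\to L$.
\end{lemma}

\begin{proof}
It is covered by maps $u:U\to L$ with $U\subset B$. Such a map extends to $B$ by $b\mapsto\bigvee\{u(b')\mid b'\in U,\ b'=b\}$.
\end{proof}

\block\label{pfbil} We now prove theorem \ref{thbil}.

\begin{proof}
Let $f$ be bilinear. For $(b',b)\in q$ one has $n(b)\leqslant(nq^*)(b')$, $m(b')\leqslant(mq)(b)$ and $n(b')\leqslant(nq)(b)$, hence
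\[ f(m(b'),n(b))\leqslant\tilde f(m,nq^*)(b'),\qquad \tilde f(m,n)(b')\leqslant\tilde f(mq,nq)(b). \]
Taking suprema over $b'$ gives (B1) and (B3), and (B2) is symmetric. As suprema are pointwise, $\tilde f$ preserves them in each variable, and so does $f\mapsto\tilde f$. Naturality is clear from the formula, and injectivity is lemma \ref{cover} for $M\times N$.

Now let $h\in\bil_Q(\wt M\times\wt N,\wt P)$. Given two pairs $(m,n)$ and $(m',n')$, consider the relation
\[ q=\{(b',b)\mid m(b')\leqslant m'(b)\text{ and }n(b')\leqslant n'(b)\}. \]
Then $mq\leqslant m'$ and $nq\leqslant n'$, so (B3) gives $h(m,n)q\leqslant h(m',n')$. In other words:
\[ (m(b'),n(b'))\leqslant(m'(b),n'(b))\ \Longrightarrow\ h(m,n)(b')\leqslant h(m',n')(b). \]
Since the maps $(m,n)$ cover $M\times N$, the formula $f(m(b),n(b))=h(m,n)(b)$ defines an order preserving map $f:M\times N\to P$, and $\tilde f=h$.

It remains to see that $f$ is bilinear. By symmetry and monotonicity, it is enough to show that $f(\bigvee S,y)\leqslant\bigvee_{x\in S}f(x,y)$ for $S\subset M$ and $y\in N$. By lemma \ref{cover} we may test this on maps $(S,n):B\to\Omega^M\times N$. So we put
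\[ s(b)=\bigvee S(b),\qquad p(b)=\bigvee_{x\in S(b)}f(x,n(b)), \]
and we must show that $h(s,n)\leqslant p$. For each pair $i=(m_i,n_i)$ in $\wt M\times\wt N$, let
\[ q_i=\{(b',b)\mid m_i(b')\in S(b)\text{ and }n_i(b')=n(b)\}. \]
By definition $nq_i^*\leqslant n_i$ and $h(m_i,n_i)q_i\leqslant p$. Moreover $s=\bigvee_i m_iq_i$, because every pair $(x,n(b))$ with $x\in S(b)$ is of the form $(m_i(b'),n_i(b'))$. Hence, by (B1):
\[ h(s,n)=\bigvee_i h(m_iq_i,n)\leqslant\bigvee_i h(m_i,nq_i^*)q_i\leqslant\bigvee_i h(m_i,n_i)q_i\leqslant p. \qedhere \]
\end{proof}

\section{Atomic toposes}
\label{secat}

\subsection{Statement}
\label{statement}

\block\label{defs} We first recall the objects introduced in \cite[4.2--4.6]{H13}. Let $\T$ be an atomic topos and $B$ a decidable bound. The arrows of the \emph{hypergroupoid} of $B$ are the atoms of $B\times B$, and we write $G$ for the set they form. The source of $g\in G$ is its image by the second projection, which is an atom of $B$. For $y\in B$ we put $g_y=\{x\mid(x,y)\in g\}$.

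\begin{definition}
The hypergroupoid is \emph{locally finite} if the set $G$ is decidable and, for every $g\in G$, the set $g_y$ is finite for all $y$ in the source of $g$.
\end{definition}

The decidability of $G$, which is automatic classically, is the standing assumption of \cite[4.3]{H13}. In the locally finite case the cardinal of $g_y$ is constant on the source of $g$, by (A1). It is denoted by $|g|_l$, and $|g|_r=|g^*|_l$.

The (complex) \emph{hypergroupoid algebra} $A_G$ is the span of the characteristic functions $[g]$ on $B\times B$, with the matrix product $(k*k')(x,y)=\sum_z k(x,z)k'(z,y)$. Its \emph{time evolution} is
\[ \sigma_t([g])=\left(\frac{|g|_l}{|g|_r}\right)^{it}[g],\qquad t\in\mathbb{R}. \]
We will check in \ref{endproof} that $A_G$ is closed under the product and that $\sigma_t$ preserves it.

A Hilbert space $\Hil$ of $\T$ gives a right $A_G$-module
\[ V(\Hil)=\bigoplus_{e\text{ atom of }B}\hom(e,\Hil),\qquad (v\cdot k)(y)=\sum_x k(x,y)\,v(x), \]
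where $v$ is seen as a map $B\to\Hil$ vanishing outside finitely many atoms. The scalar product of two maps $e\to\Hil$ is a function on an atom, hence a number, so $V(\Hil)$ is an orthogonal sum of pre-Hilbert spaces.

\block\label{main} The following theorem gathers \cite[4.7.4--4.7.6]{H13}.

\begin{theorem}[Henry]
Let $\T$ be an atomic topos.
\begin{enumerate}
\item The hypergroupoid of a decidable bound $B$ is locally finite if and only if $\T_{/B}$ is separated.
\item Such a bound exists if and only if $\T$ is locally decidable and locally separated.
\item In this case $\T$ carries a canonical principal $\Qp$-bundle $\chi_\T$, independent of any bound, with the following property. Let $L_t$ be the one dimensional Hilbert space associated with $\chi_\T$ by the character $r\mapsto r^{-it}$. For every such bound and every Hilbert space $\Hil$ of $\T$, the module $V(\Hil)$ twisted by $\sigma_t$ is unitarily isomorphic to $V(\Hil\otimes L_t)$, naturally in $\Hil$.
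\end{enumerate}
\end{theorem}

In \cite{H13}, $\Hil^t$ denotes the Hilbert space of $\T$ which corresponds to the twisted module, so the third point is the formula $\Hil^t=\Hil\otimes L_t$ of \cite[4.7.6]{H13}. The three points are proved in \ref{part1}, \ref{part2} and \ref{endproof}.

\subsection{Separation and finite objects}
\label{separation}

In this subsection $\E$ is any topos, and $L=\Delta_*\Omega$, a frame in $\E\times\E$.

\block\label{dict} By adjunction, maps $u:Y\to L$ correspond to subobjects $U\subset\Delta^*Y$. This is an isomorphism of ordered sets, natural in $Y$.

\begin{lemma}
For any $p:Y\to Z$, the map $p_!u:z\mapsto\bigvee_{p(y)=z}u(y)$ corresponds to the image of $U$ by $\Delta^*p$.
\end{lemma}

\begin{proof}
The map $p_!u$ is the least $w$ such that $u\leqslant w\circ p$. The image of $U$ is the least $W$ such that $U\subset(\Delta^*p)^{-1}(W)$.
\end{proof}

\block\label{finsep} This is the main step. The statement is that of \cite[section 3]{H15}.

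\begin{proposition}
If $\E$ is generated by finite decidable objects, then it is separated.
\end{proposition}

\begin{proof}
By (P1), $\E\times\E$ is generated by objects $a\boxtimes b$ with $a$ and $b$ finite and decidable. These generators are finite and decidable, so every map between two of them is finite by (F2).

Compactness of $L$ can be tested over each generator $c=a\boxtimes b$. So let $J\subset c\times L$ be such that, for all $z\in c$, the fibre $J_z$ is an ideal with supremum $\top$. We must show that $\top\in J_z$. Let $\mathcal{J}$ be the set of subobjects $W\subset a\times b$ whose corresponding map $w:c\to L$ satisfies $w(z)\in J_z$ for all $z$. It is closed under finite unions.

We claim that $\mathcal{J}$ covers $a\times b$. Let $(p,u):c'\to J$ be a map from a generator. As $p$ is finite, $(p_!u)(z)$ is a finite supremum of elements of $J_z$, so $p_!u$ defines a member of $\mathcal{J}$. The maps $(p,u)$ cover $J$, so the supremum of all the $(p_!u)(z)$ is $\bigvee J_z=\top$. This proves the claim.

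Since $b$ is finite, each $\{x\}\times b$ is therefore contained in some $W\in\mathcal{J}$. That is, the subobjects
\[ a_W=\{x\in a\mid\{x\}\times b\subset W\},\qquad W\in\mathcal{J}, \]
cover $a$, and the $a_W\boxtimes b$ cover $c$. On $a_W\boxtimes b$ the map $w$ equals $\top$, because $a_W\times b\subset W$. Hence $\top\in J_z$ for all $z\in c$.
\end{proof}

\block\label{sepfin} In the other direction, \cite{H13} appeals to a cancellation property of proper maps (\cite[II.2.1(iv)]{MV}). The case we need can also be read off from the definition.

\begin{proposition}
If $\E$ is separated, then every atom $a$ of $\E$ is finite.
\end{proposition}

\begin{proof}
Let $K$ be the semilattice of finite subsets of $a$. Let $R\subset a\times K$ be the membership relation and $r:a\boxtimes K\to L$ the corresponding map. For $x\in\pi_1^*a$, consider the family of the $r(x,F)$, indexed by $F$ in the semilattice $\pi_2^*K$. It is directed, since $R$ is upward closed in $F$. Its supremum is $\top$ by lemma \ref{dict}, since $R$ projects onto $a$. By compactness one of its members is $\top$. Thus $r^{-1}(\top)$ projects onto $a\boxtimes 1$.

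By (P2), $r^{-1}(\top)=a\boxtimes K'$ for some $K'\subset K$, and by (P2) again the image of $K'$ in $1$ is all of $1$. Finally, the fact that $r=\top$ on $a\boxtimes K'$ means that $a\times K'\subset R$. So there exists $F\in K'$, and this finite set contains every element of $a$.
\end{proof}

Together, these two propositions show that an atomic topos generated by decidable objects is separated if and only if its atoms are finite, which is \cite[4.7.2]{H13}.

\subsection{Locally finite bounds}
\label{bounds}

From now on $\T$ is atomic. An atom of $B\times B$ is regarded as an object over $B$ through the second projection.

\block\label{lf} We start by restating local finiteness in the slice topos.

\begin{lemma}
The hypergroupoid of a decidable bound $B$ is locally finite if and only if $g\to B$ is finite for all $g\in G$.
\end{lemma}

\begin{proof}
If $G$ is decidable, each $g\in G$ is complemented by the union of the other atoms. Restricting to the diagonal, each atom of $B$ is complemented. As $g_y$ is empty outside the source of $g$, local finiteness makes $g_y$ finite for every $y\in B$.

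Conversely, if all the $g_y$ are finite, then $g$ is complemented in $B\times B$ by (F1). By (A1), any $g'\in G$ lies in $g$ or in its complement, so $g'=g$ or $g'\neq g$. Hence $G$ is decidable.
\end{proof}

\block\label{part1} We can now prove the first point of theorem \ref{main}.

\begin{proof}
An object of $\T_{/B}$ is covered by objects $p:e\to B$ with $e$ an atom of $B$, and such an object is isomorphic over $B$ to $\{(x,p(x))\mid x\in e\}\in G$. So $G$ is a generating family of decidable atoms of $\T_{/B}$. By \ref{finsep} and \ref{sepfin}, they are all finite in $\T_{/B}$ if and only if $\T_{/B}$ is separated. Lemma \ref{lf} concludes.
\end{proof}

\block\label{dec} The following lemma is only needed constructively. Related results on general toposes can be found in \cite[section 3]{H17}.

\begin{lemma}
If $\T$ is locally decidable, every separating object $X$ is decidable.
\end{lemma}

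\begin{proof}
$X$ is covered by maps $p:d\to X$ from decidable atoms, and these maps are finite by \ref{sepfin} applied to $\T_{/X}$. For $x\in X$ the set $p^{-1}(x)$ is complemented in $d$ by (F1). Hence $p(y)=x$ or $p(y)\neq x$ for all $y\in d$.
\end{proof}

\block\label{part2} We deduce the second point of theorem \ref{main}.

\begin{proof}
A bound as in the first point is decidable, inhabited and separating, which gives one implication. Conversely, let $B_0$ be a decidable bound and $X$ an inhabited separating object. Then $B=B_0\times X$ is a bound because it covers $B_0$, and it is decidable by \ref{dec}. For an atom $g$ of $B\times B$, the composite $g\to B\to X$ is finite by \ref{sepfin}. So $g\to B$ is finite by (F2), and lemma \ref{lf} applies.
\end{proof}

\subsection{The time evolution}
\label{time}

In this subsection $\T$ is moreover locally decidable and locally separated.

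\block\label{cocycle} Let $p$ be a finite map whose domain is a decidable atom. The cardinal of $p^{-1}(p(z))$ does not depend on $z$, by (A1). This positive integer is the \emph{degree} of $p$.

Let $w'\xrightarrow{q}w\xrightarrow{p}X$ be maps with $w,w'$ decidable atoms and $X$ separating. Then $p$ and $pq$ are finite by \ref{sepfin}, and $q$ is a finite epimorphism by (F2) and (A2). Counting the elements of a fibre gives
\[ \deg(pq)=\deg(p)\deg(q). \]

\begin{proposition}
For separating objects $X$ and $Y$, let $\delta:X\times Y\to\Qp$ be the map whose value on each atom $g\subset X\times Y$ is $\deg(g\to Y)/\deg(g\to X)$. If $x,y,z$ belong to separating objects $X,Y,Z$, then
\begin{equation}\label{eqcoc}
\delta(x,y)\,\delta(y,z)=\delta(x,z).
\end{equation}
\end{proposition}

\begin{proof}
All the atoms involved are decidable by \ref{dec}. Let $w$ be an atom of $X\times Y\times Z$, with degrees $d_X,d_Y,d_Z$ over the three factors, and let $g$ be its image in $X\times Y$. On $w$ one has $\delta(x,y)=d_Y/d_X$, since the degree of $w\to g$ cancels in this quotient. In the same way $\delta(y,z)=d_Z/d_Y$ and $\delta(x,z)=d_Z/d_X$.
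\end{proof}

\block\label{bundle} The bundle $\chi_\T$ is the one defined by this cocycle.

\begin{proposition}
There is a principal $\Qp$-bundle $\chi_\T$, with a map $s:X\to\chi_\T$ for each separating object $X$, such that
\begin{equation}\label{eqs}
s(y)=\delta(x,y)\,s(x)
\end{equation}
for $x$ and $y$ in any two separating objects. These data are unique up to a unique isomorphism.
\end{proposition}

\begin{proof}
Take an inhabited separating object $Z$, and put
\[ \chi_\T=\{\lambda:Z\to\Qp\mid\forall z,z',\ \lambda(z)=\delta(z,z')\lambda(z')\},\qquad s(x)=\delta(-,x). \]
By \eqref{eqcoc}, $s(x)$ belongs to $\chi_\T$ and \eqref{eqs} holds. Given $z\in Z$, each $\lambda\in\chi_\T$ equals $r\,s(z)$ for exactly one $r$, namely $\lambda(z)$. So $\chi_\T$ is a principal bundle.

Let $(\chi',s')$ be another solution. By \eqref{eqs}, the equivariant bijection which sends $s(z)$ to $s'(z)$ sends every $s(x)$ to $s'(x)$. In particular it does not depend on $z$, and it is the unique isomorphism.
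\end{proof}

For a separating atom $a$, the section $s$ identifies $\hom(a,\chi_\T)$ with $\Qp$. For a map $f:a\to a'$ between separating atoms one has $\delta(x,f(x))=\deg f$, so $f$ acts by multiplication by its degree. Thus $\chi_\T$ is the sheaf constructed in \cite[4.7.5]{H13}.

\block\label{endproof} We finally prove the third point of theorem \ref{main}, together with the two assertions left aside in \ref{defs}.

\begin{proof}
Let $B$ be a decidable separating bound and $g,g'\in G$. The function $[g]*[g']$ counts the elements of a complemented subset of $g'_y$, so it is a constant integer on each atom. For finite $S\subset G$, the subobjects
\[ \{(z,y)\in g'\mid g_z\times\{y\}\subset\textstyle\bigcup S\} \]
cover $g'$, because each $g_z$ is finite. By (A1) one of them is $g'$, so $[g]*[g']$ is supported by finitely many atoms and belongs to $A_G$.

The value of $\delta:B\times B\to\Qp$ on $g$ is $|g|_l/|g|_r$. Therefore
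\[ \sigma_t(k)(x,y)=\delta(x,y)^{it}\,k(x,y), \]
and $\sigma_t$ preserves the matrix product by \eqref{eqcoc}.

By definition $L_t$ is the quotient of $\chi_\T\times\C$ by the relation $(r\lambda,\zeta)\sim(\lambda,r^{-it}\zeta)$. For $x\in B$, the class $\varepsilon(x)$ of $(s(x),1)$ is a unit vector which spans $L_t$, and \eqref{eqs} reads $\varepsilon(x)=\delta(x,y)^{it}\varepsilon(y)$. So the formula $(Uv)(x)=v(x)\otimes\varepsilon(x)$ defines a unitary map $U:V(\Hil)\to V(\Hil\otimes L_t)$, natural in $\Hil$, and
\begin{align*}
(Uv\cdot k)(y)&=\sum_x k(x,y)\,v(x)\otimes\varepsilon(x)\\
&=\Big(\sum_x\delta(x,y)^{it}k(x,y)\,v(x)\Big)\otimes\varepsilon(y)
=U\big(v\cdot\sigma_t(k)\big)(y).\qedhere
\end{align*}
\end{proof}

\subsection{An example}

\block We reason classically here. Let $\Gamma$ be a totally disconnected locally compact group with left Haar measure $\mu$, and $\T$ the topos of continuous $\Gamma$-sets. If $H$ is a compact open subgroup, the slice of $\T$ over $\Gamma/H$ is the topos of continuous $H$-sets. Its atoms are finite, so $\Gamma/H$ is separating. For points $x$ and $y$ of two such objects, with stabilisers $\Gamma_x$ and $\Gamma_y$, one finds
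\[ \delta(x,y)=\frac{[\Gamma_y:\Gamma_x\cap\Gamma_y]}{[\Gamma_x:\Gamma_x\cap\Gamma_y]}=\frac{\mu(\Gamma_y)}{\mu(\Gamma_x)}. \]
This is the classical expression of the modular function through the sizes of orbits of stabilisers, used by G.~Schlichting \cite{Sch} and V.~I.~Trofimov \cite{Tro}. Proposition \ref{cocycle} is the same computation of indices, carried out without a group.

\end{document}
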